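# STABILITY AND CHAOS IN COMPUTING THE ENVIRONMENTAL INTERFACE TEMPERATURE: EXACT THRESHOLD, HORSESHOES AND STRANGE ATTRACTORS

Claude

*Autonomous unpublished manuscript*

ABSTRACT

We study the coupled maps for the ground surface and deeper soil layer temperatures, for which Mimić, Mihailović and Budinčević reported numerical evidence of chaos when the logistic parameter $r$ lies in $(3.6,3.8)$ and the coupling $\varepsilon$ in $(0.05,0.1)$. For every $0<\varepsilon\le1/2$ we prove that (i) the positive fixed point attracts all nonzero nonnegative solutions up to the exact period-doubling threshold and (ii) a horseshoe exists for every $r\ge3.6$. We obtain corresponding results for the unreduced three-parameter system. For $\varepsilon\le0.1$ we construct a quadratic homoclinic tangency. It yields infinitely many stability windows and, for all but countably many $\varepsilon$, strange attractors with a positive Lyapunov exponent for a set of $r$ of positive measure. Finally, we show that Kolmogorov complexity with the mean as threshold can vanish on chaotic solutions. The proofs use no computer.

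*Keywords*: Energy balance, global stability, horseshoe, homoclinic tangency, Lyapunov exponent, Kolmogorov complexity.

## 1. INTRODUCTION

Land surface schemes advance the temperature of the ground by a difference form of the energy balance equation. Whether this computation settles down or becomes chaotic is a basic question about its reliability. Mimić, Mihailović and Budinčević [1], extending Ref. 2, coupled it to an equation for the deeper soil and arrived at

$$x_{n+1}=rx_n(1-x_n)+\varepsilon\tilde y_n,\qquad \tilde y_{n+1}=\varepsilon(x_n+\tilde y_n). \tag{1}$$

They linearized at the fixed points and identified $\varepsilon\le1/2$ as the relevant range. On the rectangle $3.6<r<3.8$, $0.05<\varepsilon<0.1$, their computed Lyapunov exponent is mostly positive, with narrow stable windows. The same numerical picture appears in Ref. 3. We know of no proof of global stability or of chaos for this system.

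General theory does not settle these questions. Entropy persists under multidimensional perturbations of interval maps [4], but only for perturbations of unspecified smallness. The theorems on strange attractors [5,6] need either unspecified strong dissipation or a nondegenerate homoclinic tangency. Such tangencies have been established for Hénon maps with sufficiently small Jacobian [7] and, with computer assistance, for the Rössler system [8]. Our passage from a tangency to attractors is the one used in those two papers. The new part is the construction of the tangency for an explicit range of couplings.

In this paper we (i) find the exact domain of global stability, (ii) prove topological chaos throughout the rectangle of Ref. 1 and far outside it, (iii) prove that both signs of the Lyapunov exponent occur in that rectangle on sets of initial states of positive area, and (iv) show that low complexity does not imply stability. Section 2 puts the system in normal form, Section 3 contains the results and proofs, and Section 4 concludes.

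## 2. PHYSICAL BACKGROUND AND NORMAL FORM OF THE COUPLED SYSTEM

Let $x$ and $y$ be the scaled excesses of the surface and deeper soil temperatures over the air temperature. Multiplying both variables in Eqs. (11)–(12) of Ref. 1 by $B/A$ and writing $r=A$ gives

$$x_{n+1}=rx_n(1-x_n)+Cy_n,\qquad y_{n+1}=Dx_n+(1-D)y_n. \tag{2}$$

Here $C=\Delta t\,C_D/C_g$ measures conduction into the soil and $D=\Delta t/\tau$, where $\tau$ is one day. We assume $r>0$ and $0<C,D<1$. With $\tilde y=\varepsilon y/(1-\varepsilon)$, system (1) is the special case

$$C=\frac{\varepsilon^2}{1-\varepsilon},\qquad D=1-\varepsilon .$$

Thus $\varepsilon\le1/2$ means $C\le1/2$. The time step of 1800 s quoted in Ref. 1 gives $D=1/48$, so it is useful to keep $C$ and $D$ independent.

A solution is *admissible* if $x_n,y_n\ge0$ for all $n\geq0$, that is, if the ground is never colder than the air. When $r+4C\le4$ the unit square is forward invariant, so every solution starting there is admissible.

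Put

$$d=1-D,\qquad \kappa=CD,\qquad k=\frac{\kappa}{1+d},\qquad u=r\left(x-\tfrac12\right),\qquad z=r\left(y-\tfrac12\right).$$

Then (2) is iteration of

$$F(u,z)=(\mu-u^2+Cz,\ Du+dz),\qquad \mu=\frac{r(r-2+2C)}4 . \tag{3}$$

The Jacobian determinant is $-(2du+\kappa)$, and $F$ is not invertible. The fixed points are $O=(-r/2,-r/2)$, which is $x=y=0$, and $P=(p,p)$, where

$$p=\frac r2-1+C,\qquad \mu=p^2+(1-C)p .$$

For $r>1-C$, the parameter $\mu$ increases with $r$.

## 3. NONLINEAR DYNAMICAL ANALYSIS

### Fixed points and the domain of stability

At a fixed point $(u,u)$ the characteristic polynomial is $\chi(s)=(s+2u)(s-d)-\kappa$. It has one real root on each side of $d$, and

$$\chi(1)=D(1+2u-C),\qquad \chi(-1)=(1+d)(1-k-2u).$$

Hence $O$ is linearly stable exactly for $r<r_0$, and $P$ exactly for $r_0<r<r_1$, where

$$r_0=1-C,\qquad r_1=3-2C-k .$$

So the two points exchange stability, instead of sharing one region of attraction as stated in Ref. 1. For $r>r_1$, $P$ is a saddle with multipliers $-\alpha<-1$ and $\nu\in(0,1)$.

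**Theorem 1.** *Let $C\le1/2$. If $r\le r_0$, every admissible solution converges to $O$. If $r_0<r\le r_1$, every admissible solution other than $O$ converges to $P$. If $r>r_1$, both fixed points are unstable.*

For system (1) the exact threshold is therefore

$$r_1=3-\frac{\varepsilon^2(3+\varepsilon)}{1-\varepsilon^2},\qquad 0<\varepsilon\le\tfrac12 .$$

Since $r_1+4C\le4$, for $r\le r_1$ the theorem applies to every initial state in the unit square of (2).

*Proof.* The last assertion was shown above. Put $X=rx$, $Y=ry$, $g(X)=X(r-X)$ and $\beta=r-1+C$. Then $X_{n+1}=g(X_n)+CY_n$, and $Y_{n+1}$ is a weighted mean of $X_n$ and $Y_n$. An admissible solution is bounded by $\max\{X_0,Y_0,r^2/(4(1-C))\}$.

Let $\ell=\liminf X_n$ and $L=\limsup X_n$. All limit points of $Y_n$ lie in $[\ell,L]$, so $(1-C)L\le\max_{[0,L]}g$. Therefore either

$$L\le r/2\ \text{ and }\ L\le\max(0,\beta),\qquad\text{or}\qquad \frac r2<L\le\frac{r^2}{4(1-C)} . \tag{4}$$

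The second case requires $r>2(1-C)$. This proves the assertion for $r\le r_0$. From now on $r_0<r\le r_1$, and the solution is not $O$.

*Step 1: a sharp upper bound for $u_n+u_{n+1}$.* Let $p_1=(1-k)/2$ and $\mu_1$ be the values of $p$ and $\mu$ at $r_1$. Define

$$w=u-p_1,\qquad q=w^2+\mu_1-\mu\ge0,\qquad S=-kw-C(z-p_1).$$

Substitution in (3), using $\kappa=k(1+d)$, gives

$$w_{n+1}=-w_n-q_n-S_n,\qquad S_{n+1}=(k+d)S_n+kq_n .$$

Since $0<k+d<1$, we have $\liminf S_n\ge0$. Moreover,

$$u_n+u_{n+1}=1-k-q_n-S_n,\qquad \limsup u_n\le p_1+\tfrac14-(\mu_1-\mu). \tag{5}$$

*Step 2: $L\le L_0:=r-(1-C)/2$.* If $L\le r/2$, this follows from $r>1-C$. If $L>r/2$ and $r\le3(1-C)$, then (4) gives $L\le3r/4\le L_0$.

If $r>3(1-C)$, then $r>1+k$. Using (5) and $\mu_1-\mu=(r_1-r)(r+1-k)/4$, we obtain

$$r-L\ge\frac34-C+\frac{(r_1-r)(r-1-k)}4\ge\frac{1-C}2 .$$

*Step 3: $\ell>\beta/2$.* Fix $L'\in(L_0,r)$. For large $n$ we have $X_n\le L'$ and $X_n,Y_n>0$. At one such time choose $0<c\le\min(X_n,Y_n,\beta,r-L')$. Since $g\ge g(c)$ on $[c,L']$ and $g(c)+Cc\ge c$, the inequalities $X_n,Y_n\ge c$ persist. Hence $\ell>0$.

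Concavity of $g$ now gives $(1-C)\ell\ge\min\{g(\ell),g(L_0)\}$. Thus $\ell\ge\beta$ or $\ell\ge L_0/2$, and in both cases $\ell>\beta/2$.

*Step 4: contraction.* Let $\Omega$ be the limit set of the solution. It is compact and $F(\Omega)=\Omega$. For $Q\in\Omega$ let $s$ be the sum of the first coordinates of $Q$ and $F(Q)$. By (5) and Step 3,

$$C-1<s=1-k-q-S,\qquad q\ge0,\quad S\ge0 .$$

In the coordinates $(u,\sqrt{C/D}\,z)$ we have the exact identity

$$F^2(Q)-F(Q)=M\,(F(Q)-Q),\qquad M=\begin{pmatrix}-s&\sqrt\kappa\\ \sqrt\kappa&d\end{pmatrix}.$$

The matrix $M$ is symmetric, with

$$\det(I-M)=D(1+s-C)>0,\qquad \det(I+M)=(1+d)(q+S).$$

The lower right entries of $I\pm M$ are positive. So $\|M\|<1$ unless $q=S=0$, which forces $r=r_1$ and $Q=P$.

Let $|F(\cdot)-\cdot|$ attain its maximum over $\Omega$ at $F(Q)$, with $Q\in\Omega$. If this maximum were positive, then $Q\ne P$ and the value at $Q$ would be larger. Hence $\Omega$ consists of fixed points, and $\ell>0$ gives $\Omega=\{P\}$. ∎

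### Chaotic solutions

We say that $F$ has a *horseshoe of order $N$* if there are disjoint compact sets $R_0,R_1$ such that, for every binary sequence $(i_j)$, some point $Q$ satisfies $F^{jN}(Q)\in R_{i_j}$ for all $j\ge0$. The topological entropy on the closure of these orbits is then at least $(\ln2)/N$.

We use the method of stretching along paths [9,10]. A path *crosses* a box if it lies in the box and joins its vertical sides. A map *stretches* one box across another if every path crossing the first has a subpath whose image crosses the second. If $F^N$ stretches each of $R_0,R_1$ across both, nested compact subpaths supply the points $Q$.

**Theorem 2.** *Let $\kappa\le1/4$ and $C+1.6\kappa<1$. Then $F$ has a horseshoe made of admissible solutions in each of the following cases:*

*(a) $r+2C\ge3.7$;*

*(b) $r\ge3.6$, $r+2C<3.7$ and $D\ge4/5$. In this case the order is 4.*

*In particular, system (1) has such a horseshoe for all $r\ge3.6$ and $0<\varepsilon\le1/2$.*

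The last sentence follows because $D\ge4/5$ for $\varepsilon\le1/5$, while $C\ge0.05$ for $\varepsilon\ge1/5$. At $\varepsilon=1/2$, case (a) gives chaos for all $r\ge2.7$. At $D=1/48$ it applies to every $C\le0.96$.

*Proof of (a).* Here $p\ge0.85$. In the coordinates $w=u-p$, $v=C(z-p)$ the map is

$$w'=-(2p+w)w+v,\qquad v'=\kappa w+dv .$$

*Step 1: an arc of the unstable manifold.* For $w\neq0$ put $\theta=-v/w$. Then

$$w'=-(2p+w+\theta)w,\qquad \theta'=\frac{\kappa-d\theta}{2p+w+\theta}.$$

For $|w|\le1/2$ the cone $0\le\theta\le\kappa$ is preserved, $w$ changes sign, and $|w|$ grows by a factor of at least $1.2$. The unstable eigenvector has $\theta=\kappa/(\alpha+d)$, which lies inside this cone.

Iterating a short unstable arc from $P$, and cutting it when it reaches $|w|=1/2$, we obtain an arc in the cone from $P$ to $w=1/2$. Its image passes $w=-p$. Cut the image at its first point on that line and call it $\Gamma$. On $\Gamma\setminus\{P\}$,

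$$-p\le w<0,\qquad \frac{\kappa D}{2p+3/4}\le\theta\le\kappa .$$

Let $(w_j,v_j)$ be the iterates of a point $(w_0,v_0)\in\Gamma\setminus\{P\}$, and put $m=-w_2$. The recurrence gives, in turn,

$$w_1\ge p|w_0|,\qquad \kappa w_0\le v_1\le0,\qquad m\ge2pw_1,\qquad -\frac\kappa4\le v_2\le\kappa w_1 .$$

The lower bound on $v_2$ uses $p(1-p)\le1/4$. Consequently,

$$v_3=-\kappa m+dv_2<0,\qquad w_3-v_3=Dv_2-m(m-2p-\kappa). \tag{6}$$

Near $P$ we have $w_3>0$. At the other end of $\Gamma$ we have $w_0=-p$, $v_0\ge\kappa D/3$ and $w_1=p^2+v_0$, so

$$m-2p-\kappa=p(p^3+2p^2-2)-\kappa(1-p)+(2p^2+2p-d)v_0+v_0^2 .$$

The first term exceeds $0.05$, and $\kappa(1-p)\le0.0375$. Hence, at this end,

$$m(m-2p-\kappa)\ge2p(2p^2+2p-1)v_0>\left(3p^2+\tfrac14\right)v_0\ge Dv_2 ,$$

and so $w_3<v_3$.

It follows that on some subarc $v_3\le w_3\le0$, with $w_3=0$ at one end and $w_3=v_3$ at the other. On this subarc (6) gives $m(m-2p-\kappa)\le\kappa m/(2p)$. Therefore

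$$m\le2p+1.6\kappa,\qquad v_3\ge-\kappa\left(m+\tfrac14\right)\ge-\frac{2p+0.65}4>1-2p. \tag{7}$$

*Step 2: return to $P$.* We have found an unstable arc joining the sides $w=0$ and $w=v$ inside the wedge

$$W=\{1-2p<v\le w\le0,\ v<0\}.$$

In $W$ we have $(\kappa+d)v\le v'<0$, where $\kappa+d<1$. On the side $w=0$ we have $w'=v<v'$. On the side $w=v$ we have $w'=(2p-1+v)|v|>0$. So a path joining the sides in $W$ has a subpath whose image does the same, and $\max|v|$ shrinks by at least the factor $\kappa+d$.

The stable direction at $P$ is $w=v/(2p+\nu)$, strictly between the two sides. Hence there is an arc $\gamma$ of the local unstable manifold, not containing $P$, with an iterate $F^j(\gamma)$ that lies as near to $P$ as we wish and ends on opposite sides of the local stable manifold.

*Step 3: the horseshoe.* The map $F$ is a local diffeomorphism at $P$. By the Hartman–Grobman theorem there are coordinates on a small square around $P$ in which $F(\xi,\eta)=(-\alpha\xi,\nu\eta)$. We may take both $\gamma=[\xi_1,\xi_2]\times\{0\}$ and $F^j(\gamma)$ in the interior of this square.

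Let $R_1=[\xi_1,\xi_2]\times[-\delta,\delta]$ and $R_0=[-\delta,\delta]^2$. For small $\delta$ these boxes are disjoint. Moreover, $F^j$ maps each into the square and sends its vertical sides to opposite sides of $\xi=0$. Further iterates within the square expand $\xi$ and contract $\eta$. So, for large $N$, $F^N$ stretches each box across both.

It remains to check admissibility, which means $u,z\ge-r/2=-(p+1-C)$. Along the first $j$ iterates of $\gamma$, either $u\ge0$, or $u\ge-p-1.6\kappa$ by (7), or $u>1-p$ in $W$. All three give $u>-r/2$, and this persists on $R_1$ for small $\delta$. The remaining iterates lie near $P$. Finally, each new $z$ is a weighted mean of $u$ and $z$. ∎

*Proof of (b).* Put $h=\mu+0.62C-1.44$. Since $\mu\ge1.44+1.8C$ and $0.8\le p<0.85$,

$$2.42\,C\le h<0.1325 .$$

Define

$$\begin{aligned}
I_0^\pm&=\pm[0.03,\ 0.345+2h], & I_1&=[1.322,\ 1.439+h],\\
I_2&=[-0.628-1.8h,\ -0.308+0.38h], & I_3&=[1.046-0.85h,\ 1.34+1.2h].
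\end{aligned}$$

The even-numbered intervals lie in $E=[-0.88,0.62]$, and the odd-numbered ones in $E'=[0.92,1.58]$. Since $d\le1/5$,

$$J=\frac{E'+dE}{1+d}\subset[0.62,1.58],\qquad J'=\frac{E+dE'}{1+d}\subset[-0.88,0.78].$$

Also $DE+dJ=J'$ and $DE'+dJ'=J$. So the second component of $F$ respects the cycle of boxes

$$I_0^\pm\times J\to I_1\times J'\to I_2\times J\to I_3\times J'\to I_0^\pm\times J .$$

The quantity $\mu+Cz$ lies in $[1.44+h,\ 1.44+1.4h]$ for $z\in J$, and in $[1.44+0.38h,\ 1.44+1.07h]$ for $z\in J'$. On the vertical sides, $u'=\mu+Cz-u^2$ therefore obeys these bounds:

| Interval | Lower bound at the end nearer to 0 | Upper bound at the other end |
|---|---|---|
| $I_0^\pm$ | $1.4391+h$ | $1.321+0.02h-4h^2$ |
| $I_1$ | $-0.3077+0.38h$ | $-0.63-1.808h$ |
| $I_2$ | $1.345+1.234h-0.145h^2$ | $1.0457-0.86h$ |
| $I_3$ | $0.3458+2.158h-0.723h^2$ | $-0.355-2.146h$ |

In each row the first bound is above the next interval and the second is below it. For the last row, the next interval is the convex hull of $I_0^\pm$. Hence $F^4$ stretches each of the boxes $I_0^\pm\times J$ across both. All the boxes lie in $u,z\ge-0.88>-r/2$, so the solutions are admissible. ∎

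### Lyapunov exponent and windows of stability

A horseshoe may be invisible in a simulation. We therefore turn to the exponent

$$\lambda(Q)=\lim_{n\to\infty}\frac1n\ln\|DF^n(Q)\|$$

on sets of initial states of positive area. The key step is the following lemma. Its proof uses the square-root recursion familiar from the Hénon map [11], and the device of solving for a homoclinic orbit up to one scalar defect (see Ref. 12).

**Lemma.** *Let $C\le1/90$ and $C\le d\le1/4$. There is $r_*\in(3.61,3.73)$ at which $P$ has a quadratic homoclinic tangency that unfolds generically with $r$. At this parameter $\alpha\nu<1$, and $F$ embeds a neighbourhood of the closure of the homoclinic orbit.*

*Proof. Step 1: orbits with one defect.* Let $\mu\in[1.48,1.6]$ and $|t|\le0.05$. For a bounded two-sided sequence $u$ write

$$z_n=(Zu)_n=D\sum_{j\ge0}d^ju_{n-1-j},\qquad A_n=\mu+Cz_n .$$

The averaging operator $Z$ has norm 1. We solve

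$$u_0=t,\qquad u_n=\sigma_n\sqrt{A_n-u_{n+1}}\quad(n\ne0), \tag{8}$$

where $\sigma_2=-1$ and all other signs are $+1$, in the following product of intervals:

| $n$ | $\le-3$ | $-2$ | $-1$ | $1$ | $2$ | $\ge3$ |
|---|---|---|---|---|---|---|
| $u_n$ | $[0.6,1.1]$ | $[0.41,0.66]$ | $[1.19,1.3]$ | $[1.47,1.61]$ | $[-0.96,-0.7]$ | $[0.7,0.96]$ |

On this product,

$$A_n\in[\mu-0.011,\ \mu+0.018]\subset[1.469,1.618].$$

Squaring the endpoints shows that the right side of (8) maps the product into itself. In the supremum norm with the entry $n=-1$ counted double, it is a contraction with constant $(1+C)/1.2<0.85$. So there is a unique solution, and it is analytic in the parameters by the implicit function theorem.

Here $0.8\le p\le0.87$, and for $n\ne0$ the deviations $w_n=u_n-p$ satisfy

$$(u_n+p)w_n=-w_{n+1}+C(Zw)_n .$$

For large $|n|$ we have $u_n+p\ge1.4>1+C$. Taking upper limits of absolute values gives $w_n\to0$ as $n\to\pm\infty$.

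The points $Q_n=(u_n,z_n)$ satisfy $F(Q_n)=Q_{n+1}$ for $n\ne0$, and

$$F(Q_0)=Q_1+(G,0),\qquad G(t,\mu)=H(t,\mu)-t^2,\qquad H=A_0-u_1 .$$

Thus $Q_0$ lies on the unstable manifold of $P$, and $Q_1$ lies on its stable set.

*Step 2: derivatives.* Each derivative $\delta$ of the solution satisfies an equation

$$2u_n\delta_n+\delta_{n+1}=e_n,\qquad e_n=f_n+C(Z\delta)_n\qquad(n\ne0).$$

We now use the ordinary supremum norm, and put $e_+=\sup_{n\ge1}|e_n|$. The table gives

$$|\delta_n|\le2.5e_+\ \ (n\ge2),\qquad |\delta_1|\le1.2e_+,\qquad |\delta_n|\le|\delta_0|+5\|e\|\ \ (n<0).$$

The last bound follows by descending induction from $n=-1$. Since $\|e\|\le\|f\|+C\|\delta\|$, we get

$$\|\delta\|\le1.06|\delta_0|+5.3\|f\| .$$

We apply this three times.

- For $\partial_t$ we have $\delta_0=1$ and $f=0$. Hence $\|\partial_tu\|\le1.06$, $|\partial_tu_1|\le1.28C$, and $|\partial_tu_n|\le0.03$ for $n\ge1$. So $|H_t|<0.03$.
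- For $\partial_t^2$ we have $\delta_0=0$ and $f_n=-2(\partial_tu_n)^2$. Hence $\|\delta\|\le12$ and $e_+\le0.14$. So $|H_{tt}|\le12C+1.2e_+<1$.
- For $\partial_\mu$ we have $\delta_0=0$ and $f=1$. Hence $\|\delta\|\le5.3$ and $e_n\in[0.94,1.06]$. For $n\ge3$ the contractions $\delta\mapsto(e_n-\delta)/(2u_n)$ preserve $[0.1,0.7]$, so $\delta_3$ lies in that interval. Then $\delta_2\ge-0.7$ and $\delta_1\le1.76/2.94<0.6$. So $H_\mu>0.3$.

Therefore $G_{tt}<-1$ and $G_\mu>0.3$, and $G(\cdot,\mu)$ has its maximum in the interior of $[-0.05,0.05]$.

*Step 3: the tangency.* For $n\ge3$ the maps $u\mapsto\sqrt{A_n-u}$ are uniform contractions of $[0.7,0.96]$. Any closed subinterval that they all preserve contains $u_3$.

At $\mu=1.48$ they preserve $[0.77,0.86]$. Then $u_2\le-0.78$ and $u_1^2\ge2.249>1.498^2\ge A_0^2$. So $G<0$ for every $t$.

At $\mu=1.6$ they preserve $[0.82,0.9]$. Then $u_2\ge-0.9$ and $u_1^2\le2.518<1.589^2\le A_0^2$. So $G(0,\mu)>0$.

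Hence there is a unique $(t_*,\mu_*)$ with $G=G_t=0$. By (3), the corresponding $r_*$ lies in $(3.61,3.73)$. Next,

$$\partial_tz_1=D+d\,\partial_tz_0\ge0.75-0.25\cdot1.06>0.48 .$$

So the unstable curve $t\mapsto F(Q_0)$ and the stable curve $t\mapsto Q_1$ are graphs over the same coordinate $z_1$, at horizontal distance $G$. The conditions $G=G_t=0$, $G_{tt}\ne0$ and $G_\mu\ne0$ say precisely that their tangency is quadratic and unfolds generically. Also $\alpha\nu=2pd+\kappa<1$.

*Step 4: invertibility near the orbit.* The determinant $-(2du+\kappa)$ is nonzero wherever $u>0$. It is nonzero at $Q_2$ because $2d|u_2|\ge1.4C>\kappa$.

If it vanished at $Q_0$, the image of $DF(Q_0)$ would be spanned by $(C,d)$. At the tangency this image contains $(\partial_tu_1,\partial_tz_1)$. We would get $0.48C<C\,\partial_tz_1=d\,\partial_tu_1\le0.32C$, a contradiction.

The map $F$ is injective on $u>0$, since $du'-Cz'=d\mu-du^2-\kappa u$ is strictly monotone there. Also $Q_3\ne P$, since $z_3=Du_2+dz_2<0$. So no $Q_n$ equals $P$, and because $Q_n\to P$ the points $Q_n$ are distinct. Thus $F$ is an injective local diffeomorphism on the compact set $\{Q_n\}\cup\{P\}$, and it embeds a neighbourhood of that set. ∎

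**Theorem 3.** *Fix $0<\varepsilon\le0.1$ in system (1). There is $r_*(\varepsilon)\in(3.61,3.73)$ such that every neighbourhood of $r_*$ contains:*

*(i) infinitely many disjoint intervals of $r$ with an attracting periodic orbit, near which $\lambda<0$;*

*(ii) an interval in which, for a residual set of $r$, infinitely many attracting periodic orbits coexist;*

*(iii) unless $\varepsilon$ lies in a countable exceptional set, a set of $r$ of positive Lebesgue measure for which there is a strange attractor carrying a Sinai–Ruelle–Bowen (SRB) measure, and $\lambda>0$ on a set of initial states of positive area.*

*All these attractors consist of admissible solutions.*

*Proof.* We use two published results. Both concern a $C^\infty$ family of surface diffeomorphisms that generically unfolds a quadratic homoclinic tangency of a saddle with multipliers $0<\lambda_s<1<\lambda_u$ and $\lambda_s\lambda_u<1$.

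(A) The tangency parameter is accumulated by disjoint intervals with attracting periodic orbits, and by intervals in which a residual set of parameters has infinitely many such orbits [13–16]. No linearization is required [16].

(B) Suppose also that Sternberg's linearization theorem applies, as it does when $\ln\lambda_s/\ln\lambda_u$ is irrational. Then every neighbourhood of the tangency parameter contains a set of positive measure for which there is a strange attractor with an ergodic SRB measure, having one positive and one negative exponent (Ref. 5, Theorem A; Ref. 6, Theorem 9).

The attractors in (A) and (B) lie in any prescribed neighbourhood of the closure of the homoclinic orbit.

The Lemma applies, since $C\le1/90$ and $C\le d=\varepsilon$. Take its neighbourhood to be a finite union of disjoint closed discs inside $u,z>-r/2$. By the disc theorem and isotopy extension, for $r$ near $r_*$ the restrictions of $F$ to these discs extend to a smooth family of diffeomorphisms of the projective plane. (A nonorientable surface is used because the sign of the determinant varies from disc to disc.) Applying (A) to the second iterate, whose multipliers are $\nu^2$ and $\alpha^2$, gives (i) and (ii).

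The equations $G=G_t=0$ have Jacobian $-G_\mu G_{tt}\ne0$, and $Z$ depends analytically on $\varepsilon$. So $\ln\nu/\ln\alpha$, evaluated at $r_*(\varepsilon)$, is analytic in $\varepsilon$. It is not constant, because $1.6\le\alpha\le2$ while $\nu=(2p\varepsilon+\varepsilon^2)/\alpha\to0$ as $\varepsilon\to0$. It is therefore irrational outside a countable set, and (B) applies.

Finally, the stable manifolds of typical points of the SRB measure fill a set of positive area [17], and the largest exponent is constant along each of them [18]. This proves (iii). ∎

### Kolmogorov complexity

In Ref. 1 the series $x_1,\dots,x_n$ is turned into a binary word by comparison with its mean. If $c(n)$ is the number of Lempel–Ziv phrases [19] in this word, the normalized complexity is $K(n)=c(n)\log_2n/n$. Regions where $K$ is small are there interpreted as stable. That interpretation fails on an open part of the rectangle.

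**Theorem 4.** *In system (1) let $3.6\le r\le3.605$ and $0<\varepsilon\le0.06$. There is a forward invariant set $T$ with nonempty interior such that $K(n)\to0$ for every solution entering $T$. All the horseshoe solutions of Theorem 2(b) enter $T$. With the threshold $x=1/2$ in place of the mean, these solutions have $K(n)\to1/4$ for almost every choice of their binary sequence by fair coin tosses.*

*Proof.* Here $C<0.00383$ and $M:=\mu+1.46C\in[1.44,1.46)$. Put $b=M^2-M+0.009\le0.6806$ and

$$T=\big([-b,0.49]\cup[0.985,M]\big)\times[-0.69,1.46].$$

On $T$ we have $\mu+Cz\in[M-0.009,M]$. The quantity $M-0.009-b^2$ decreases with $M$ and exceeds $0.987$ at $M=1.46$. Also $1.46-0.985^2<0.49$. Hence $F$ maps each of the two components of $T$ into the other.

Every limit point of the time means of $u$ equals $(m_0+m_1)/2$, where $m_0,m_1$ are the means of $u_0,u_1$ under some $F^2$-invariant probability on the left component. Let $s_0,s_1$ be the corresponding standard deviations. Averaging (3) at both steps and subtracting gives

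$$(m_1-m_0)(m_0+m_1-1+k)=s_0^2-s_1^2 .$$

The standard deviation of $z_1$ is at most $\max(s_0,s_1)$, and that of $u_1^2$ is at least $1.97s_1$. From $u_1^2=\mu+Cz_1-u_2$ we get $1.97s_1\le s_0+C\max(s_0,s_1)$, so $s_1\le s_0$. Therefore

$$0.498<\frac{1-k}2\le\frac{m_0+m_1}2\le\frac{M+1/4}2<0.86 .$$

For large $n$ the mean thus lies in the gap $(0.49,0.985)$. The binary word alternates after a prefix of bounded length, so $c(n)$ is bounded and $K(n)\to0$.

In Theorem 2(b) we now have $0\le h\le M-1.44<0.02$. Hence $I_0^\pm,I_2\subset[-b,0.49]$ and $I_1,I_3\subset[0.985,M]$. Since $z$ is a running mean of $u$, each horseshoe solution enters $T$.

With the threshold $x=1/2$, that is $u=0$, such a solution has the word $i_0\,101\,i_1\,101\cdots$, where $(i_j)$ is its binary sequence. For fair coin tosses and a random phase, this is an ergodic source of entropy $1/4$ bit per symbol. The normalized Lempel–Ziv complexity converges almost surely to that entropy [19,20]. ∎

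## 4. CONCLUSIONS

For $0<\varepsilon\le1/2$, the admissible solutions of system (1) all reach equilibrium up to the exact threshold $r_1=3-\varepsilon^2(3+\varepsilon)/(1-\varepsilon^2)$, and chaotic admissible solutions exist for every $r\ge3.6$. The stability theorem and the criterion $r+2C\ge3.7$ also hold for the unreduced system at the physical value $D=1/48$, within the stated ranges of $C$. Inside the rectangle of Ref. 1, stable windows are infinite in number on every line of constant $\varepsilon$. On all but countably many of these lines, a positive Lyapunov exponent is observable for a set of $r$ of positive measure. Complexity computed with the mean as threshold can miss chaos entirely.

Two questions remain open here. We have not proved global stability for $C>1/2$. Nor have we proved that $\lambda>0$ for *most* of the rectangle, as the simulations of Ref. 1 suggest: the attractors of Theorem 3 lie near the homoclinic orbit and need not be the large attractor plotted there.
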